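\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\geo}{{\rm Geo}}
\newcommand{\gopt}{{\rm OptGeo}}
\newcommand{\probt}[1]{\mathscr P_2(#1)}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

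\title{Optimal maps from singular measures on finite dimensional spaces with a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an $\RCD^*(K,N)$ space, the optimal geodesic plan is unique and induced by a map as soon as the starting measure vanishes on sets of finite codimension one measure. The codimension is sharp. The argument needs only infinitesimal Hilbertianity and the measure contraction property, with no non-branching hypothesis. It is quantitative, and shows that optimal maps depend in a H\"older way on the target.
\end{abstract}

\tableofcontents

\section{Introduction}

One of the first questions about the quadratic transport problem is how concentrated the starting measure may be, if the solution is to be unique and given by a map. In $\R^n$, Brenier's theorem \cite{Brenier} covers absolutely continuous measures, and McCann \cite{McCann95} showed that it is enough to give no mass to sets of dimension $n-1$. The reason is that a convex function is differentiable outside countably many Lipschitz hypersurfaces. This mechanism survives wherever the squared distance is semiconcave: see \cite{McCann01,Gigli11} for Riemannian manifolds and \cite{Bertrand,RajalaSchultz} for Alexandrov spaces.

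A lower bound on the Ricci curvature gives no semiconcavity, and here the theory has relied on volume comparison instead. Building on \cite{Gigli12,RajalaSturm}, Gigli, Rajala and Sturm \cite[Theorem 1.1]{GRS} proved the following for $\RCD^*(K,N)$ spaces $(X,\sfd,\mm)$: if $\mu\ll\mm$, then the set $\gopt(\mu,\nu)$ of optimal geodesic plans has a single element, which is induced by a map and concentrated on non-branching geodesics. Arguments of this kind start from a set of positive volume, so they do not see singular measures. Rajala and Schultz \cite{RajalaSchultz} asked whether absolute continuity can be relaxed under Ricci bounds.

We show that it can, down to codimension one. Write $E^r$ for the open $r$-neighbourhood of $E$, and call a compact set $E\subset X$ \emph{thin} if
\[
\limsup_{r\downarrow0}\frac{\mm(E^r)}{r}<\infty .
\]

\begin{theorem}[Optimal maps]\label{thm:maps}
Let $K\in\R$ and $N\in(1,\infty)$. Let $(X,\sfd,\mm)$ be an $\RCD^*(K,N)$ space or, more generally, an infinitesimally Hilbertian $\MCP(K,N)$ space. Let $\mu,\nu\in\probt X$, and suppose that $\mu$ vanishes on thin sets. Then $\gopt(\mu,\nu)$ consists of one plan $\ppi$, and $\ppi=T_\sharp\mu$ for a Borel map $T:X\to\geo(X)$.

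If the space is $\RCD^*(K,N)$, or if $\mu\ll\mm$, then moreover $\ppi$ is concentrated on a Borel set on which the evaluation map $\e_t$ is injective for every $t\in[0,1)$.
\end{theorem}

The case $N=1$ is included by increasing $N$. Thin sets are $\mm$-negligible, so the theorem contains the result of \cite{GRS}. They also have finite codimension one Hausdorff measure $\HH^h$ and finite $\HH^{N-1}$ measure (see Section \ref{se:prel}). Hence the theorem applies to every $\mu$ that vanishes on sets of finite $\HH^h$ measure. On a non-collapsed space, where $\mm=\HH^N$, it gives McCann's Euclidean statement. It also applies whenever, for some $A>0$ and $\alpha\in[0,1)$,
\begin{equation}\label{eq:frostman}
\mu(B_r(x))\le A\,r^{-\alpha}\,\mm(B_r(x))\qquad\text{for all }x\in X,\ r\in(0,1].
\end{equation}

The threshold is sharp in every $\RCD^*(K,N)$ space with at least two points $y_1\ne y_2$, in the sense that $\mu\ll\HH^h$ is not enough. To see this, put $f:=\sfd^2(\cdot,y_1)-\sfd^2(\cdot,y_2)$. By the coarea formula and the relative isoperimetric inequality \cite{Miranda}, some sublevel set $\{f<\lambda\}$ has a non-zero, locally finite perimeter measure. This measure lives on $\{f=\lambda\}$ and is absolutely continuous with respect to $\HH^h$ \cite{Ambrosio}. Let $\mu$ be its normalized restriction to a large ball, and let $\nu:=\frac12(\delta_{y_1}+\delta_{y_2})$. All couplings of $\mu$ and $\nu$ have the same cost. In particular $\mu\otimes\nu$ is optimal, and it is not induced by a map.

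Earlier extensions of \cite{GRS} weakened the curvature condition and kept $\mu\ll\mm$. Cavalletti and Huesmann \cite{CH} treated non-branching spaces with a weak contraction property. Cavalletti and Mondino \cite{CM} treated essentially non-branching $\MCP(K,N)$ spaces, and Kell \cite{Kell} essentially non-branching spaces with a qualitatively non-degenerate measure. Li, Magnabosco and Schultz \cite{LMS} use a density condition on $\mu$ together with a quantitative non-branching condition on the metric. Theorem \ref{thm:maps} assumes no form of non-branching, and for $\MCP$ spaces it appears to be new even when $\mu\ll\mm$. It covers, for example, all complete sub-Riemannian manifolds satisfying $\MCP(K,N)$, since sub-Riemannian manifolds are infinitesimally Hilbertian \cite{LLP}. Hilbertianity cannot simply be dropped, because optimal maps may fail to exist in $\MCP$ spaces \cite{KR}.

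As in \cite{GRS}, the result has a counterpart for potentials. Throughout, $c:=\sfd^2/2$.

\begin{theorem}[Exponentiation]\label{thm:exp}
Let $(X,\sfd,\mm)$ be as in Theorem \ref{thm:maps} and let $\varphi$ be $c$-concave. There is a countable union $\mathcal N$ of thin sets such that each $x\notin\mathcal N$ is the starting point of at most one geodesic ending in $\partial^c\varphi(x)$. If $x\notin\mathcal N$ lies in the interior of $\{\varphi>-\infty\}$, there is exactly one.
\end{theorem}

Thus the map $\exp(-t\nabla\varphi)$ of \cite{GRS}, defined there $\mm$-almost everywhere, is well defined off a set of codimension one. Both theorems come from a bound on the set of points that have two distant, almost optimal targets. Given $o\in X$, a non-empty set $Y\subset B_R(o)$ and a function $\psi:Y\to\R$ bounded from above, put
\begin{align*}
\psi^c(x)&:=\inf_{y\in Y}\big(c(x,y)-\psi(y)\big),\\
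M_\eps(x)&:=\{y\in Y:\ c(x,y)-\psi(y)<\psi^c(x)+\eps\},\\
\Sigma_R(\eps,\delta)&:=\{x\in B_R(o):\ \diam M_\eps(x)>\delta\}.
\end{align*}

\begin{theorem}[Quantitative uniqueness]\label{thm:quant}
Let $(X,\sfd,\mm)$ be as in Theorem \ref{thm:maps}. There is $C=C(K,N,R)$ such that, for all $o,Y,\psi$ as above and all $\eps,\delta>0$,
\[
\mm\big(\Sigma_R(\eps,\delta)\big)\le C\,\frac{\eps}{\delta^{2N}}\,\mm(B_R(o)).
\]
\end{theorem}

Here is the idea. Split the targets into two distant groups, and let $u_1,u_2$ be the corresponding Hopf--Lax solutions of the Hamilton--Jacobi equation. We need to show that $\{|u_1-u_2|<\eps\}$ has volume $O(\eps)$. Laplacian comparison gives this where $\nabla u_1$ and $\nabla u_2$ are far apart, but under a Ricci bound nothing obviously prevents them from being almost equal. However, $u_1-u_2$ is constant along the flow of $\frac12(\nabla u_1+\nabla u_2)$, whose divergence is bounded above. Going back in time, a trajectory cannot approach both groups of targets, and this forces it to cross the region where the two gradients differ. We carry this out with test functions, so no flow has to be constructed.

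The transport equation for the difference of two solutions is classical. It underlies the uniqueness theory of Douglis and Kruzhkov, its version for semi-superharmonic solutions \cite{Lions}, and the $L^1$ estimates of Lin and Tadmor \cite{LT}. What we add is its use, with a suitable weight, to control level sets.

We list three consequences, all for spaces as in Theorem \ref{thm:maps}. The first is Theorem \ref{thm:exp} for $\varphi=c(\cdot,y)$, and sharpens \cite[Corollary 1.4]{GRS}.

\begin{corollary}
For every $y\in X$, the points joined to $y$ by more than one geodesic are covered by countably many thin sets.
\end{corollary}

The second follows at once from the first part of Theorem \ref{thm:maps}. Under the $\RCD$ condition it is due to Rajala and Sturm \cite{RajalaSturm}.

\begin{corollary}\label{cor:enb}
Infinitesimally Hilbertian $\MCP(K,N)$ spaces are essentially non-branching.
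\end{corollary}

The third uses the full strength of Theorem \ref{thm:quant}.

\begin{corollary}[Stability]\label{cor:stab}
Let $\mu,\nu_0,\nu_1$ be probability measures with supports in $B_R(o)$, with $\mu$ satisfying \eqref{eq:frostman}. Let $T_i:X\to X$ be the optimal map from $\mu$ to $\nu_i$. Then
\[
\int\sfd(T_0(x),T_1(x))\,\d\mu(x)\le C\,W_1(\nu_0,\nu_1)^{\frac{1-\alpha}{2N}},
\]
where $C$ depends only on $K,N,R,\alpha$ and $A\,\mm(B_R(o))$.
\end{corollary}

The case $\alpha=0$ covers all bounded densities. H\"older stability of optimal maps is known on Riemannian manifolds \cite{KLM} and on Alexandrov spaces \cite{HZ1}. On $\RCD$ spaces Han and Zhu \cite{HZ1,HZ2} proved stability of the Kantorovich potentials, for densities bounded above and below on a John domain; we know of no earlier estimate for the maps. Our deduction of Corollary \ref{cor:stab} from Theorem \ref{thm:quant} follows the Euclidean scheme of M\'erigot \cite{Merigot} and Ford \cite{Ford}, in which a regularity estimate for convex functions going back to \cite{CDM} plays the role of Theorem \ref{thm:quant}.

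We do not prove that the exceptional set $\mathcal N$ is rectifiable, so under sectional curvature bounds the hypotheses on $\mu$ in \cite{Gigli11,RajalaSchultz} remain weaker than ours. The exponent $2N$ is not claimed to be optimal, and the method says nothing about $N=\infty$.

\section{Preliminaries}\label{se:prel}

In this paper $(X,\sfd)$ is complete, separable and geodesic, and $\mm$ is a Borel measure that is positive and finite on balls. Balls are open. $\geo(X)$ is the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, and $\e_t(\gamma):=\gamma_t$. For $\mu,\nu\in\probt X$, the non-empty set $\gopt(\mu,\nu)$ consists of the probability measures $\ppi$ on $\geo(X)$ such that $(\e_0,\e_1)_\sharp\ppi$ is an optimal coupling of $\mu$ and $\nu$.

For $\varphi:X\to\R\cup\{-\infty\}$ not identically $-\infty$, put $\varphi^c(y):=\inf_x(c(x,y)-\varphi(x))$. Such a function is $c$-concave if it is itself a transform of this kind. In that case $\partial^c\varphi(x)$ is the set of $y$ with $\varphi(x)+\varphi^c(y)=c(x,y)$, and we let
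\[
G_\varphi:=\{\gamma\in\geo(X):\ \gamma_1\in\partial^c\varphi(\gamma_0)\}.
\]
This set is Borel, because $\varphi$ and $\varphi^c$ are upper semicontinuous. By Kantorovich duality \cite[Theorem 5.10]{Villani}, for all $\mu,\nu\in\probt X$ there is a $c$-concave $\varphi$ such that every plan in $\gopt(\mu,\nu)$ is concentrated on $G_\varphi$.

We use the measure contraction property of Ohta \cite{Ohta}. It is preserved when $K$ decreases or $N$ increases, so from now on we assume $K<0$. With $\kappa:=\sqrt{|K|/(N-1)}$, set
\[
\beta_t(\theta):=(1-t)\Big(\frac{\sinh((1-t)\kappa\theta)}{\sinh(\kappa\theta)}\Big)^{N-1}\quad(\theta>0),\qquad\beta_t(0):=(1-t)^N .
\]

\begin{definition}[Measure contraction property]
The space is $\MCP(K,N)$ if, for every $y\in X$ and every Borel set $U$ with $0<\mm(U)<\infty$, there is a measure $\ppi$ on $\geo(X)$, concentrated on geodesics ending at $y$, such that $(\e_0)_\sharp\ppi=\mm|_U$ and
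\begin{equation}\label{eq:mcp}
(\e_t)_\sharp\big(\beta_t(\sfd(\gamma_0,y))\,\ppi\big)\le\mm\qquad\text{for all }t\in[0,1].
\end{equation}
\end{definition}

Such a space is proper and satisfies the Bishop--Gromov inequality \cite{Ohta}:
\begin{equation}\label{eq:bg}
\mm(B_{r'}(x))\le C(K,N,R)\,(r'/r)^N\,\mm(B_r(x)),\qquad 0<r\le r'\le R .
\end{equation}
Let $E$ be bounded, let $r\le1$, and let $\{x_j\}$ be a maximal $r$-separated subset of $E$. The balls $B_{r/2}(x_j)$ are disjoint, so
\begin{equation}\label{eq:cover}
E\subset\bigcup_jB_r(x_j),\qquad\sum_j\mm(B_r(x_j))\le C(K,N)\,\mm(E^r).
\end{equation}
The measure $\HH^h$ is the spherical Hausdorff measure built from the gauge $\mm(B_r(x))/r$. By \eqref{eq:cover}, a thin set has finite $\HH^h$ measure and is negligible for every $\mu$ satisfying \eqref{eq:frostman}. By \eqref{eq:bg}, $r^{-N}\mm(B_r(x))$ is bounded below for $x\in E$ and $r\le 1$, so a thin set also has finite $\HH^{N-1}$ measure.

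We need Sobolev calculus only for locally Lipschitz functions; see \cite{AGS,Gigli15}. The minimal weak upper gradient $|Dv|$ is at most the local Lipschitz constant of $v$. If $\ppi$ is a finite measure on geodesics contained in a fixed ball, and $(\e_r)_\sharp\ppi\le C\mm$ for all $r\in[0,t]$, then
\begin{equation}\label{eq:wug}
\int|v(\gamma_t)-v(\gamma_0)|\,\d\ppi(\gamma)\le\int_0^t\!\!\int|Dv|(\gamma_r)\,\sfd(\gamma_0,\gamma_1)\,\d\ppi(\gamma)\,\d r .
\end{equation}
The space is \emph{infinitesimally Hilbertian} if $W^{1,2}(X,\sfd,\mm)$ is a Hilbert space. Then
\[
\la\nabla v,\nabla w\ra:=\tfrac14\big(|D(v+w)|^2-|D(v-w)|^2\big)
\]
is symmetric and bilinear, and obeys the Cauchy--Schwarz inequality and the chain and Leibniz rules. It is also local: $\la\nabla v,\nabla w\ra=\la\nabla\tilde v,\nabla w\ra$ holds $\mm$-a.e.\ on $\{v=\tilde v\}$. For a locally bounded Borel function $F$, we write $\Delta v\le F$ if
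\[
-\int\la\nabla\eta,\nabla v\ra\,\d\mm\le\int\eta F\,\d\mm
\]
for every Lipschitz $\eta\ge0$ with bounded support.

An $\RCD^*(K,N)$ space is infinitesimally Hilbertian by definition, and it is $\MCP(K,N)$ by \cite[Corollary 1.5]{GRS}. The conditions $\RCD^*(K,N)$ and $\RCD(K,N)$ are equivalent \cite{CMi,Li}.

Finally, a space is \emph{essentially non-branching} if every optimal geodesic plan between absolutely continuous measures is concentrated on a Borel set in which two geodesics that agree on some $[0,t]$, $t>0$, are equal. The next two results are used only for the last sentence of Theorem \ref{thm:maps}.

\begin{theorem}[Deng \cite{Deng}]\label{thm:deng}
In an $\RCD(K,N)$ space with $N<\infty$, two elements of $\geo(X)$ that agree on a non-trivial interval are equal.
\end{theorem}

\begin{theorem}[Cavalletti--Mondino {\cite[Theorem 1.1]{CM}}]\label{thm:cm}
In an essentially non-branching $\MCP(K,N)$ space, if $\mu,\nu\in\probt X$, $\mu\ll\mm$ and $\ppi\in\gopt(\mu,\nu)$, then $(\e_t)_\sharp\ppi\ll\mm$ for all $t\in[0,1)$.
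\end{theorem}

\section{Equidistant sets, exponentiation and optimal maps}

In this section $(X,\sfd,\mm)$ is an infinitesimally Hilbertian $\MCP(K,N)$ space. The curvature condition enters through \eqref{eq:bg} and the following Laplacian comparison. The argument is Gigli's \cite{Gigli15}; we give it to make clear that it uses no non-branching assumption.

\begin{proposition}\label{prop:lap}
Let $y\in X$, $\sfd_y:=\sfd(\cdot,y)$ and $v:=\sfd_y^2/2$. Then $|Dv|=\sfd_y$ $\mm$-a.e., and $\Delta v\le N+|K|\sfd_y^2$.
\end{proposition}

\begin{proof}
Let $\eta\ge0$ be Lipschitz with bounded support, and let $U$ be any ball containing $\supp\eta$. Take $\ppi$ as in \eqref{eq:mcp}. Its geodesics lie in a fixed ball, and $(\e_t)_\sharp\ppi\le C\mm$ for $t\le\frac12$. For every locally integrable Borel function $H$ we have
\[
\lim_{t\downarrow0}\int H(\gamma_t)\,\sfd_y(\gamma_0)\,\d\ppi(\gamma)=\int_UH\,\sfd_y\,\d\mm .
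\]
This is clear for continuous $H$, and the bound on $(\e_t)_\sharp\ppi$ extends it by $L^1$ approximation. Hence \eqref{eq:wug} gives, for every locally Lipschitz $w$,
\begin{equation}\label{eq:slope}
\limsup_{t\downarrow0}\int\frac{w(\gamma_0)-w(\gamma_t)}t\,\d\ppi(\gamma)\le\int_U|Dw|\,\sfd_y\,\d\mm .
\end{equation}
For $w=v$ the quotient on the left equals $(1-\frac t2)\sfd_y^2(\gamma_0)$, so $\int_U\sfd_y^2\,\d\mm\le\int_U|Dv|\sfd_y\,\d\mm$. Since $|Dv|\le\sfd_y$ and $U$ is arbitrarily large, the first claim follows.

Now take $w=v+\tau\eta$ with $\tau>0$. Then
\[
|Dw|\,\sfd_y\le\tfrac12\big(|Dw|^2+\sfd_y^2\big)=\sfd_y^2+\tau\la\nabla\eta,\nabla v\ra+\tfrac{\tau^2}2|D\eta|^2 .
\]
Insert this in \eqref{eq:slope}, cancel $\int_U\sfd_y^2\,\d\mm$, divide by $\tau$ and let $\tau\downarrow0$. We get
\[
-\int\la\nabla\eta,\nabla v\ra\,\d\mm\le\liminf_{t\downarrow0}\int\frac{\eta(\gamma_t)-\eta(\gamma_0)}t\,\d\ppi(\gamma).
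\]
By \eqref{eq:mcp}, $\int\eta(\gamma_t)\beta_t(\sfd_y(\gamma_0))\,\d\ppi\le\int\eta\,\d\mm=\int\eta(\gamma_0)\,\d\ppi$. So the right hand side is at most
\[
\lim_{t\downarrow0}\int\eta(\gamma_t)\,\frac{1-\beta_t(\sfd_y(\gamma_0))}t\,\d\ppi(\gamma)=\int\eta\,\big(1+(N-1)\kappa\sfd_y\coth(\kappa\sfd_y)\big)\,\d\mm .
\]
The inequality $\theta\coth\theta\le1+\theta^2$ concludes the proof.
\end{proof}

We also need the standard fact that such bounds pass to minima.

\begin{lemma}\label{le:min}
Let $v_1,\dots,v_k$ be locally Lipschitz with $\Delta v_j\le F_j$, and let $v:=\min_jv_j$. Then $\Delta v\le F$, where $F(x):=\max\{F_j(x):v_j(x)=v(x)\}$.
\end{lemma}

\begin{proof}
By induction we may take $k=2$. Fix a test function $\eta$, and for $\tau>0$ let $\vartheta:=\min\{1,(v_2-v_1)^+/\tau\}$. Test the inequality for $v_1$ with $\eta\vartheta$ and the one for $v_2$ with $\eta(1-\vartheta)$, and add. The terms containing $\nabla\vartheta$ contribute $\int\eta\la\nabla\vartheta,\nabla(v_2-v_1)\ra\,\d\mm\ge0$ to the left hand side. Dropping them leaves
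\[
-\int\vartheta\la\nabla\eta,\nabla v_1\ra+(1-\vartheta)\la\nabla\eta,\nabla v_2\ra\,\d\mm\le\int\eta\big(\vartheta F_1+(1-\vartheta)F_2\big)\,\d\mm .
\]
As $\tau\downarrow0$, $\vartheta$ tends to the indicator of $\{v_1<v_2\}$, and we conclude by locality.
\end{proof}

The next proposition is the main step. In it, and in the proof of Theorem \ref{thm:quant}, we write $B_r:=B_r(o)$, and $C$ denotes constants depending only on $K$ and $N$.

\begin{proposition}[Equidistant sets]\label{prop:main}
Let $Y_1,Y_2\subset B_1$ be finite non-empty sets with $\sfd(Y_1,Y_2)\ge\delta>0$. Let $\psi:Y_1\cup Y_2\to\R$ and $\varphi_i:=\min_{y\in Y_i}(c(\cdot,y)-\psi(y))$. Then, for every $\eps\in(0,1]$,
\[
\mm\big(B_1\cap\{|\varphi_1-\varphi_2|<\eps\}\big)\le C\,\eps\,\delta^{-2N}\,\mm(B_1).
\]
\end{proposition}

\begin{proof}
Adding a constant to $\psi$, we may assume $\max\psi=0$.

\smallskip\noindent\emph{Step 1: the equations.} For $t\in(0,1]$ and $i=1,2$ let
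\[
u_i(t,x):=\min_{y\in Y_i}\Big(\frac{\sfd^2(x,y)}{2t}-\psi(y)\Big),
\]
and let $\ell_i(t,x)$ be the largest distance from $x$ to a point attaining this minimum. Since $\psi\le0$,
\begin{equation}\label{eq:lower}
u_i\ge\frac{\ell_i^2}{2t}\ge\frac{\sfd^2(\cdot,Y_i)}{2t}\ge0 .
\end{equation}
For each fixed $t$, Proposition \ref{prop:lap}, Lemma \ref{le:min} and locality give
\begin{equation}\label{eq:ui}
|Du_i|=\frac{\ell_i}t\quad\mm\text{-a.e.},\qquad\Delta u_i\le\frac{N+|K|\ell_i^2}t .
\end{equation}
For each fixed $x$, the function $u_i(\cdot,x)$ is a minimum of finitely many smooth functions. It is therefore differentiable at a.e.\ $t$, and there its derivative is that of any function attaining the minimum, so $\partial_tu_i=-\ell_i^2/(2t^2)$. By Fubini's theorem, for a.e.\ $t$ we have $\partial_tu_i=-\frac12|Du_i|^2$ $\mm$-a.e.

Put $f:=u_1-u_2$ and $s:=\frac12(u_1+u_2)$. By bilinearity, for a.e.\ $t$ we have $\mm$-a.e.
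\begin{equation}\label{eq:system}
\partial_tf+\la\nabla f,\nabla s\ra=0,\qquad\partial_ts+|Ds|^2=\tfrac12|Ds|^2-\tfrac18|Df|^2 .
\end{equation}
Moreover, \eqref{eq:lower} and \eqref{eq:ui} give
\begin{equation}\label{eq:laps}
\Delta s\le\frac Nt+2|K|s .
\end{equation}

\smallskip\noindent\emph{Step 2: an estimate weighted by $|Df|^2$.} Fix $g\in C^1_c(\R)$ with $0\le g\le1$, $g=1$ on $[-\eps,\eps]$ and $M:=\int_\R g\le3\eps$. We claim that for all $t\in(0,1]$
\begin{equation}\label{eq:cacc}
\int_{B_5}g(f)\,|Df|^2\,\d\mm\le\frac{C\eps}t\,\mm(B_1).
\end{equation}
Let $G(r):=\int_{-\infty}^rg$, so that $0\le G\le M$, and let $\chi:=\min\{1,(6-\sfd(\cdot,o))^+\}$. On $B_6$ we have $\ell_i\le7$. Test the Laplacian bound in \eqref{eq:ui} for $u_1$ with $\chi(M-G(f))$, test the one for $u_2$ with $\chi G(f)$, and add. Since $\la\nabla G(f),\nabla(u_1-u_2)\ra=g(f)|Df|^2$, we obtain
\begin{align*}
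\int\chi\,g(f)|Df|^2\,\d\mm
&\le\frac{N+49|K|}t\,M\int\chi\,\d\mm+\int(M-G(f))\la\nabla\chi,\nabla u_1\ra+G(f)\la\nabla\chi,\nabla u_2\ra\,\d\mm\\
&\le\frac{N+49|K|+7}t\,M\,\mm(B_6).
\end{align*}
Together with \eqref{eq:bg}, this proves \eqref{eq:cacc}.

\smallskip\noindent\emph{Step 3: removing the weight.} Fix $h\in C^1(\R)$ with $h=1$ on $(-\infty,3]$, $h=0$ on $[4,\infty)$ and $-2\le h'\le0$. Define
\[
w:=g(f)\,h(s),\qquad I(t):=\int w(t,\cdot)\,\d\mm .
\]
If $s(t,x)\le4$, then $u_i(t,x)\le8$ for both $i$, so $\sfd(x,Y_i)\le4\sqrt t$ by \eqref{eq:lower}. This forces $x\in B_5$ and $\delta\le8\sqrt t$. Hence $w(t,\cdot)$ vanishes outside $B_5$, and
\begin{equation}\label{eq:start}
I(t_0)=0\qquad\text{for }t_0:=\delta^2/100<1 .
\end{equation}
On the other hand $\min\{\varphi_1,\varphi_2\}\le2$ on $B_1$, because $\max\psi=0$. At the points of $B_1$ where $|\varphi_1-\varphi_2|<\eps$ we therefore have $s(1,\cdot)<3$ and $w(1,\cdot)=1$. So it is enough to bound $I(1)$.

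The function $w$ is Lipschitz on $[t_0,1]\times X$. Hence $I$ is Lipschitz on $[t_0,1]$, with $I'(t)=\int\partial_tw\,\d\mm$ for a.e.\ $t$. By \eqref{eq:system} the terms containing $g'$ cancel in the following computation, and since $h'\le0$ we get
\[
\partial_tw+\la\nabla w,\nabla s\ra=g(f)\,h'(s)\Big(\tfrac12|Ds|^2-\tfrac18|Df|^2\Big)\le\tfrac14\,\mathbf 1_{B_5}\,g(f)\,|Df|^2 .
\]
Now integrate. Use \eqref{eq:laps} with the test function $w(t,\cdot)$, on whose support $s\le4$, and then use \eqref{eq:cacc}. For a.e.\ $t\in[t_0,1]$ this yields
\[
I'(t)\le\Big(\frac Nt+8|K|\Big)I(t)+\frac{C\eps}t\,\mm(B_1).
\]
Thus the derivative of $t^{-N}e^{-8|K|t}I(t)$ is at most $C\eps\,t^{-N-1}\mm(B_1)$. Integrating from $t_0$ to $1$ and using \eqref{eq:start}, we find $I(1)\le C\eps\,t_0^{-N}\mm(B_1)$, as required.
\end{proof}

To pass from two groups of targets to an arbitrary set $Y$ we split $Y$ at random, a familiar device in doubling spaces.

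\begin{proof}[Proof of Theorem \ref{thm:quant}]
Replacing $\sfd$ by $\sfd/R$ and $K$ by $KR^2$, we may assume $R=1$. We may also assume $\delta<2$, since otherwise $\Sigma:=\Sigma_1(\eps,\delta)$ is empty, and then $\eps\le1$, since otherwise the bound is trivial.

As $\psi^c$ is continuous, $\Sigma$ is the union of the open sets $\{x\in B_1:y,y'\in M_\eps(x)\}$ over all pairs $y,y'\in Y$ with $\sfd(y,y')>\delta$. A compact subset of $\Sigma$ is covered by finitely many of these sets. Replacing $Y$ by the finitely many points involved can only increase $\psi^c$, so the compact subset is still contained in the new $\Sigma$. By inner regularity we may therefore assume that $Y$ is finite.

Let $Z$ be a maximal $\frac\delta8$-separated subset of $B_1$. By \eqref{eq:bg}, $Z$ is finite, and each ball of radius $\frac\delta4$ contains at most $L=L(K,N)$ of its points. For $S\subset Z$ put
\[
Y_1:=\{y\in Y:\sfd(y,S)<\tfrac\delta8\},\qquad Y_2:=\{y\in Y:\sfd(y,S)\ge\tfrac\delta4\}.
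\]
If both sets are non-empty, they are at distance at least $\frac\delta8$, and we let $E_S:=B_1\cap\{|\varphi_1-\varphi_2|<\eps\}$ with $\varphi_i$ as in Proposition \ref{prop:main}. Otherwise we let $E_S:=\emptyset$. In both cases $\mm(E_S)\le C\eps\delta^{-2N}\mm(B_1)$.

Choose $S$ uniformly at random among the subsets of $Z$. Given $x\in\Sigma$, pick $y,y'\in M_\eps(x)$ with $\sfd(y,y')>\delta$, and pick $z\in Z$ with $\sfd(y,z)<\frac\delta8$. Since $z\notin B_{\delta/4}(y')$, with probability at least $2^{-L-1}$ the set $S$ contains $z$ and misses $B_{\delta/4}(y')$. In that event $y\in Y_1$ and $y'\in Y_2$. Both $\varphi_1(x)$ and $\varphi_2(x)$ then lie in $[\psi^c(x),\psi^c(x)+\eps)$, so $x\in E_S$. Averaging over $S$ gives
\[
2^{-L-1}\,\mm(\Sigma)\le C\eps\,\delta^{-2N}\mm(B_1).\qedhere
\]
\end{proof}

The parameter $\eps$ also controls neighbourhoods. Indeed, if $Y\subset B_R(o)$ and $x,x'\in B_R(o)$, then $|c(x,y)-c(x',y)|\le2R\,\sfd(x,x')$ for all $y\in Y$. Consequently, for $y\in Y$ and $\eps\ge0$,
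\begin{equation}\label{eq:nbhd}
c(x,y)-\psi(y)\le\psi^c(x)+\eps\ \text{ and }\ \sfd(x,x')<r\quad\Longrightarrow\quad y\in M_{\eps+4Rr}(x').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
For $t\in(0,1)$ let $\psi_t:=(t\varphi)^c$. This function is bounded above on bounded sets. We first check that if $\gamma\in G_\varphi$, then $\gamma_t$ minimizes $c(\gamma_0,\cdot)-\psi_t$ on $X$. Let $\ell$ be the length of $\gamma$. For every $x\in X$,
\[
\varphi(x)-\varphi(\gamma_0)\le c(x,\gamma_1)-\frac{\ell^2}2\le\frac{c(x,\gamma_t)}t+\frac{(1-t)\ell^2}2-\frac{\ell^2}2=\frac{c(x,\gamma_t)-c(\gamma_0,\gamma_t)}t .
\]
Hence $c(\gamma_0,\gamma_t)-\psi_t(\gamma_t)=t\varphi(\gamma_0)$. By the definition of $\psi_t$ we have $c(\gamma_0,z)-\psi_t(z)\ge t\varphi(\gamma_0)$ for all $z$, so $\gamma_t$ is a minimizer.

Fix $o\in X$. For rational $t\in(0,1)$ and integer $j\ge1$, let $Y:=B_j(o)\cap\{\psi_t>-\infty\}$. Let $F_{t,j}$ be the set of $x\in B_j(o)$ for which $c(x,\cdot)-\psi_t$ has two minimizers in $Y$ at distance greater than $1/j$. Suppose that $F_{t,j}$ is non-empty, and take $R:=j+1$ and $\psi:=\psi_t|_Y$. By \eqref{eq:nbhd}, for $r<1$ the $r$-neighbourhood of $F_{t,j}$ is contained in $\Sigma_R(4Rr,1/j)$. By Theorem \ref{thm:quant}, its measure is $O(r)$. The closure of $F_{t,j}$ is compact and has the same open neighbourhoods, so it is thin. Let $\mathcal N$ be the union of all these closures.

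Suppose that $\gamma\ne\sigma$ belong to $G_\varphi$ and both start at $x$. Then $\gamma_t\ne\sigma_t$ for some rational $t\in(0,1)$, and by the first paragraph $x\in F_{t,j}$ for large $j$. So $x\in\mathcal N$, which proves uniqueness. For existence, $X$ is proper and geodesic, and in such a space $\partial^c\varphi(x)\ne\emptyset$ at every interior point of $\{\varphi>-\infty\}$ by \cite[Lemma 3.3]{GRS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps} and Corollary \ref{cor:enb}]
Choose a $c$-concave $\varphi$ such that all plans in $\gopt(\mu,\nu)$ are concentrated on $G_\varphi$, and let $\mathcal N$ be given by Theorem \ref{thm:exp}. Since $\mu(\mathcal N)=0$, all these plans are concentrated on the Borel set
\[
\Gamma:=\{\gamma\in G_\varphi:\gamma_0\notin\mathcal N\},
\]
on which $\e_0$ is injective. By the Lusin--Souslin theorem, $\e_0(\Gamma)$ is Borel and $\e_0|_\Gamma$ has a Borel inverse $T$, which we extend by a constant to all of $X$. Every plan in $\gopt(\mu,\nu)$ equals $T_\sharp\mu$. This proves the first part of the theorem. Since absolutely continuous measures vanish on thin sets, the injectivity of $\e_0$ on $\Gamma$ also proves Corollary \ref{cor:enb}.

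For the second part, let $\gamma,\sigma\in\Gamma$ have lengths $\ell,\ell'$, and suppose that $\gamma_t=\sigma_t$ for some $t\in(0,1)$. Then
\begin{align*}
\ell^2+\ell'^2&=2\big(\varphi(\gamma_0)+\varphi^c(\sigma_1)\big)+2\big(\varphi(\sigma_0)+\varphi^c(\gamma_1)\big)\le\sfd^2(\gamma_0,\sigma_1)+\sfd^2(\sigma_0,\gamma_1)\\
&\le(t\ell+(1-t)\ell')^2+(t\ell'+(1-t)\ell)^2=\ell^2+\ell'^2-2t(1-t)(\ell-\ell')^2 .
\end{align*}
So equality holds throughout, which gives $\ell=\ell'=\sfd(\gamma_0,\sigma_1)$ and $\sigma_1\in\partial^c\varphi(\gamma_0)$. The curve that follows $\gamma$ on $[0,t]$ and $\sigma$ on $[t,1]$ therefore belongs to $\Gamma$, and so it equals $\gamma$. We have shown that
\begin{equation}\label{eq:forward}
\gamma,\sigma\in\Gamma,\quad\gamma_t=\sigma_t\qquad\Longrightarrow\qquad\gamma=\sigma\ \text{ on }[t,1].
\end{equation}
If the space is $\RCD^*(K,N)$, Theorem \ref{thm:deng} now gives $\gamma=\sigma$, as desired.

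Suppose instead that $\mu\ll\mm$. By Corollary \ref{cor:enb} and Theorem \ref{thm:cm}, $\mu_q:=(\e_q)_\sharp\ppi\ll\mm$ for every rational $q\in(0,1)$. The image of $\ppi$ under $\gamma\mapsto(r\mapsto\gamma_{(1-r)q})$ belongs to $\gopt(\mu_q,\mu)$. By the first part, there is a Borel set $\Gamma_q$ of full $\ppi$-measure on which $\gamma_q$ determines $\gamma|_{[0,q]}$. Let $\gamma,\sigma\in\Gamma\cap\bigcap_q\Gamma_q$ agree at some $t\in(0,1)$. By \eqref{eq:forward} they agree on $[t,1]$. In particular they agree at a rational $q\in(t,1)$, and hence on $[0,q]$ as well. So $\gamma=\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Here $C$ denotes constants with the dependence given in the statement. The maps $T_i$ exist and are $\mu$-a.e.\ unique by Theorem \ref{thm:maps}, so we may assume $\omega:=W_1(\nu_0,\nu_1)>0$. Let $Y:=\supp\nu_0$. By duality there is $\psi\in C(Y)$ with
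\[
\int\psi^c\,\d\mu+\int\psi\,\d\nu_0=\tfrac12W_2^2(\mu,\nu_0).
\]
The gap $\mathcal D(x,y):=c(x,y)-\psi(y)-\psi^c(x)$ is non-negative on $X\times Y$, and $\mathcal D(x,T_0(x))=0$ for $\mu$-a.e.\ $x$.

We claim that, for $\eps>0$ and $\delta\in(0,2R)$,
\begin{equation}\label{eq:mu}
\mu\big(\Sigma_R(\eps,\delta)\big)\le C\eps^{1-\alpha}\delta^{-2N}.
\end{equation}
This is trivial for $\eps>1$. For $\eps\le1$, \eqref{eq:frostman} and \eqref{eq:cover} bound the left hand side by $CA\eps^{-\alpha}$ times the $\mm$-measure of the $\eps$-neighbourhood of $\Sigma_R(\eps,\delta)$. By \eqref{eq:nbhd}, applied with $R+1$, this neighbourhood lies in $\Sigma_{R+1}((4R+5)\eps,\delta)$. Theorem \ref{thm:quant} then gives \eqref{eq:mu}.

By the gluing lemma there are random points $\mathsf x,\mathsf y$ with laws $\mu,\nu_0$ such that $\mathbb E\,\sfd(T_1(\mathsf x),\mathsf y)=\omega$. Since $c(x,\cdot)$ is $2R$-Lipschitz on $B_R(o)$ for $x\in B_R(o)$,
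\[
\tfrac12W_2^2(\mu,\nu_0)\le\mathbb E\,c(\mathsf x,\mathsf y)\le\tfrac12W_2^2(\mu,\nu_1)+2R\omega .
\]
Exchanging the roles of $\nu_0$ and $\nu_1$ gives $\frac12W_2^2(\mu,\nu_1)\le\frac12W_2^2(\mu,\nu_0)+2R\omega$. Therefore
\[
\mathbb E\,\mathcal D(\mathsf x,\mathsf y)=\mathbb E\,c(\mathsf x,\mathsf y)-\tfrac12W_2^2(\mu,\nu_0)\le4R\omega .
\]
Almost surely, if $\mathcal D(\mathsf x,\mathsf y)<\eps$ and $\sfd(T_0(\mathsf x),\mathsf y)>\delta$, then $\mathsf x\in\Sigma_R(\eps,\delta)$. So Markov's inequality and \eqref{eq:mu} give
\[
\mathbb P\big(\sfd(T_0(\mathsf x),\mathsf y)>\delta\big)\le\frac{4R\omega}\eps+C\eps^{1-\alpha}\delta^{-2N}.
\]
Choose $\eps:=(\omega\delta^{2N})^{1/(2-\alpha)}$. The right hand side becomes at most $C(\delta_0/\delta)^p$, where
\[
\delta_0:=\omega^{\frac{1-\alpha}{2N}},\qquad p:=\frac{2N}{2-\alpha}>1 .
\]
For $\delta\ge2R$ the probability is zero. Bounding it by $1$ for $\delta\le\delta_0$ and integrating in $\delta$, we get $\mathbb E\,\sfd(T_0(\mathsf x),\mathsf y)\le C\delta_0$. Finally $\omega\le2R$ implies $\omega\le C\delta_0$, so
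\[
\int\sfd(T_0,T_1)\,\d\mu\le\mathbb E\,\sfd(T_0(\mathsf x),\mathsf y)+\omega\le C\delta_0.\qedhere
\]
\end{proof}

\end{document}
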